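\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ii}{\mathrm i}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\diag}{diag}

\title{Exact laws of the multistate Landau-Zener model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract.} \textsl{Three families of exact relations are known to hold for the scattering matrix of every multistate Landau-Zener model: the Brundobler-Elser formula, the no-go rule and the hierarchy constraints. We prove that there is essentially nothing to add to this list. The model is a linear system with one irregular singular point, and a triangular factorization of its scattering matrix recovers its Stokes data. We deduce that, for any fixed configuration of distinct levels, parallel or not, the map from the couplings to the scattering matrix is a homeomorphism onto an explicit cell of the unitary group. Real couplings already give a dense subset of this cell when the levels are allowed to move. Finally, any continuous function of the scattering matrix whose value does not depend on the positions of the levels is a function of the $N-1$ minors of the hierarchy.}

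\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The multistate Landau-Zener model is the Schr\"odinger equation of a system with $N$ states whose Hamiltonian is an affine function of time. After a constant unitary change of basis it reads
\begin{equation}\label{LZ}
\ii\frac{d\psi}{dt}=H(t)\psi,\qquad H(t)=Bt+E+V,
\end{equation}
where $B=\diag(b_i)$ and $E=\diag(e_i)$ are real, and $V$ is a Hermitian matrix such that $V_{ij}=0$ whenever $b_i=b_j$. The lines $\ell_i(t)=b_it+e_i$ are the \textsl{levels} and the $V_{ij}$ are the \textsl{couplings}. We assume that the levels are distinct lines, not all parallel. We write $i\parallel j$ when $b_i=b_j$, and the classes of this relation are called \textsl{bands}. The levels are numbered from top to bottom near $t=-\infty$:
\[b_1\leq\dots\leq b_N,\qquad e_i>e_j\ \mbox{ if } i<j \mbox{ and } i\parallel j.\]
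The slopes $B$ are fixed throughout. We denote by $\cE$ the open convex cone of the matrices $E$ satisfying these inequalities, and by $\cV$ the space of the matrices $V$. Thus $\cV\simeq\C^d$, where $d$ is the number of pairs of non-parallel levels.

We set $\gamma_{ij}=|V_{ij}|^2/(b_i-b_j)$ for $i\nparallel j$, $\gamma_{ij}=0$ for $i\parallel j$, and
\[\Lambda=\diag(\Lambda_i),\quad \Lambda_i=\sum_j\gamma_{ij},\qquad \Theta(t)=\tfrac12Bt^2+Et+\Lambda\log|t|.\]
If $U(t,t')$ is the propagator of (\ref{LZ}), the \textsl{scattering matrix} is the unitary matrix
\begin{equation}\label{defS}
S(E,V)=\lim_{t\to+\infty}e^{\ii\Theta(t)}\,U(t,-t)\,e^{-\ii\Theta(-t)},
\end{equation}
and the $|S_{ij}|^2$ are the transition probabilities. For $N\geq3$, formulas for $S$ are known only in special families (see \cite{SC}). Three kinds of exact results, however, hold for all values of the parameters.
\bigskip\\
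\textbf{1- The Brundobler-Elser formula.} The amplitude to stay on the level of largest slope is $S_{NN}=e^{-\pi\Lambda_N}$, and there is a similar formula for $S_{11}$. This was conjectured for the moduli in \cite{BE}. For proofs see \cite{Sh,Si,DS}.
\bigskip\\
\textbf{2- The no-go rule.} If $i<j$ belong to the band of largest slope, then $S_{ij}=0$. If they belong to the band of smallest slope, then $S_{ji}=0$. See \cite{Si,VO}.
\bigskip\\
\textbf{3- The hierarchy constraints.} For $0\leq k<N$, let $\Delta_k(S)=\det(S_{ij})_{i,j>k}$. Sinitsyn, Lin and Chernyak \cite{SLC} showed that
\begin{equation}\label{HC}
\Delta_k(S)=\exp\Big(-\pi\sum_{j>k}\Lambda_j\Big)=\exp\Big(-\pi\sum_{i\leq k<j}|\gamma_{ij}|\Big).
\end{equation}
They obtained this by applying the Brundobler-Elser formula to systems of several fermions. In the same way, they deduced from the no-go rule the vanishing of some $2\times2$ minors attached to the band next to an extreme one.
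\bigskip

These laws do not involve $E$, although $S$ depends on $E$ in a complicated way. Are there other ones? The authors of \cite{SLC} asked whether their construction can be iterated to produce further constraints, and they tested it with a negative outcome. To our knowledge, no result so far excluded new laws, obtained in this way or in any other. Our aim is to settle this question.

For $i<j$, let $\Delta_{ij}(S)$ be the minor of $S$ with rows $i,j+1,\dots,N$ and columns $j,j+1,\dots,N$. We set
\[\cS=\{S\in U(N):\ \Delta_k(S)>0 \mbox{ for all }k,\ \ \Delta_{ij}(S)=0 \mbox{ for all } i<j \mbox{ with } i\parallel j\}.\]
For the last band, the equations $\Delta_{ij}=0$ amount to the no-go rule. Our first result solves the inverse scattering problem.

\begin{main}\label{A}
For every $E\in\cE$, the map $V\mapsto S(E,V)$ is a homeomorphism from $\cV$ onto $\cS$.
\end{main}

One often restricts to real couplings. This halves the dimension of $\cV$, but it creates no new closed constraint valid for all $E$.

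\begin{main}\label{B}
For almost every $E\in\cE$ the following holds. For every $S\in\cS$, there exist $V\in\cV$ with real non-negative entries and a sequence $\lambda_n\to+\infty$ such that $S(\lambda_nE,V)\to S$.
\end{main}

These two theorems deal with relations between the entries of $S$. The third one deals with formulas which, like (\ref{HC}), express a function of $S$ through the couplings and the slopes.

\begin{main}\label{Cthm}
Let $F:\cS\to\C$ be a continuous function. Suppose that, for every $V\in\cV$, the value $F(S(E,V))$ does not depend on $E\in\cE$. Then $F$ is a function of $\Delta_1,\dots,\Delta_{N-1}$. If the slopes are distinct, it suffices to make the hypothesis for real couplings.
\end{main}

\textbf{Earlier work and methods.} Theorem \ref{A} is an analogue, in Poincar\'e rank two, of a theorem of Boalch \cite{Bo1}, according to which the Stokes map of a system of Poincar\'e rank one with Hermitian residue is a global diffeomorphism. Here there is no Fuchsian point, and parallel levels give rise to a second level of Stokes phenomenon. The injectivity is the usual Liouville argument of \cite{JMU}. The properness will come from the hierarchy constraints themselves.

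Two further tools are not new, and we prove the versions that we need. The first is the approximation of $S$ by a product of two-level matrices when the crossings are far apart (see \cite{SC}). For the Stokes matrices at a pole of order three, a factorization of this kind along the isomonodromic flow was recently established by Xu \cite{Xu}. Such products of $SU(2)$ matrices are also the coordinates of Lu \cite{Lu} on Schubert cells. The second tool is the isomonodromic deformation in the variable $E$. It is due to Jimbo, Miwa and Ueno \cite{JMU} for distinct slopes, and it belongs to the simply-laced systems of Boalch \cite{Bo2} in general. Deformations of this type are used in \cite{SYCPS} to solve special models. We use them in the opposite direction, in order to show that a general model has no hidden invariant.
\bigskip

\textbf{Contents of this article.} Section 1 describes the scattering matrix and the cell $\cS$. Section 2 identifies the triangular factors of $S$ with Stokes data and proves Theorem \ref{A}. Section 3 studies separated crossings and proves Theorem \ref{B}. Section 4 proves Theorem \ref{Cthm}. Two elementary estimates are proved in the Appendix.

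\section{The scattering matrix and the cell $\cS$}

\subsection{The evolution away from the crossings}

For $i\nparallel j$, let $t_{ij}=-(e_i-e_j)/(b_i-b_j)$ be the time at which the levels $i$ and $j$ cross. Let $\delta(t)$ be the distance from $t$ to the set of the crossing times. For $\delta(t)>0$ we set
\[\Phi_i(t)=\tfrac12b_it^2+e_it+\sum_{k\nparallel i}\gamma_{ik}\log|t-t_{ik}|,\qquad
\widetilde U(t,t')=e^{\ii\Phi(t)}U(t,t')e^{-\ii\Phi(t')},\]
where $\Phi=\diag(\Phi_i)$.

\begin{lemma}\label{adiabatic}
Let $\rho,g>0$. Suppose that $\|V\|\leq\rho$ and that $|e_i-e_j|\geq g$ for all distinct $i\parallel j$. There exist constants $L_0$ and $C$, depending only on $B,\rho,g$, such that, if $\delta\geq L\geq L_0$ on the whole interval between $t'$ and $t$, then
\[\|\widetilde U(t,t')-I\|\leq C/L.\]
\end{lemma}

The proof is in the Appendix. Since $\Phi-\Theta\to0$ at $\pm\infty$, we obtain the following.

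\begin{coro}\label{jost}
There exist unique fundamental solutions $\Psi_\pm$ of (\ref{LZ}) such that $\Psi_\pm(t)e^{\ii\Theta(t)}\to I$ as $t\to\pm\infty$. The limit (\ref{defS}) exists, and
\[S=\Psi_+^{-1}\Psi_-=\lim_{t\to+\infty}\widetilde U(t,-t).\]
For fixed $E$, the convergence is uniform for bounded $V$, so that $S$ is continuous in $V$.
\end{coro}

\subsection{The cell $\cS$}

Let $\cN\simeq\C^d$ be the group of the upper unitriangular matrices $u$ such that $u_{ij}=0$ for all distinct $i\parallel j$.

\begin{prop}\label{cell}
A unitary matrix $S$ belongs to $\cS$ if and only if $S=ul$, with $u\in\cN$ and $l$ lower triangular with positive diagonal. The map $S\mapsto u$ is a homeomorphism from $\cS$ onto $\cN$.
\end{prop}

\begin{proof}
An invertible matrix has a factorization $ul$, with $u$ upper unitriangular and $l$ lower triangular, if and only if all its minors $\Delta_k$ are non-zero. This factorization is unique, and
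\[\Delta_k=\prod_{j>k}l_{jj},\qquad \Delta_{ij}=u_{ij}\,\Delta_{j-1}.\]
This gives the first assertion and the continuity of $S\mapsto u$. Conversely, let $u\in\cN$. The Gram-Schmidt process, applied to the columns of $u$ starting from the last one, gives the unique unitary matrix of the form $ul$ with $l$ as in the statement. It depends continuously on $u$.
\end{proof}

\section{Stokes data and the inverse problem}

\subsection{Sectorial solutions}

We now let $t$ be complex. The solutions of (\ref{LZ}) are entire, and $t=\infty$ is an irregular singular point. We apply the splitting lemma \cite[Chapter IV]{Wa} first to $B$, and then in each band to $E$, whose eigenvalues are distinct there. This gives a formal gauge transformation $I+G_1t^{-1}+\cdots$ which diagonalizes the system. Comparing the first terms, we find $(G_1)_{ij}=-V_{ij}/(b_i-b_j)$ for $i\nparallel j$, and the diagonal Hamiltonian is $Bt+E+\Lambda t^{-1}+O(t^{-2})$. Hence there is a formal fundamental solution
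\[\widehat Y=(I+O(t^{-1}))\,e^{-\ii\Theta(t)},\]
where, in this section, $\log|t|$ is replaced by $\log t$ in $\Theta$.

We use the classical existence theorem \cite[Theorem 19.1]{Wa}: in a small enough open sector around any given direction, a formal fundamental solution is the asymptotic expansion of an actual one. For each $\theta\in[-\pi,\pi]$, we choose such a solution $Y_\theta$ around the direction $\theta$, with the determination of $\log t$ whose imaginary part is close to $\theta$. The uniqueness in Corollary \ref{jost} gives
\begin{equation}\label{real}
Y_0=\Psi_+,\qquad Y_{\pm\pi}=\Psi_-e^{\pm\pi\Lambda}.
\end{equation}

For $t=x+\ii y$ we have
\[|e^{-\ii\Theta_j(t)}|=\exp\big(y\,\ell_j(x)+\Lambda_j\arg t\big).\]
Therefore each open quadrant $q$ defines a total order on the levels: $i\prec_q j$ if $e^{-\ii(\Theta_i-\Theta_j)}$ decays exponentially along the rays of $q$.

\begin{defi}
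The group $\cU_q$ consists of the matrices $n$ such that $n_{ii}=1$ for all $i$, and $n_{ij}=0$ for all $i\neq j$ which do not satisfy $i\prec_q j$.
\end{defi}

A constant matrix $n$ satisfies $e^{-\ii\Theta}ne^{\ii\Theta}\to I$ along a ray of $q$ if and only if $n\in\cU_q$. In this case the convergence is uniform in closed subsectors of $q$. Covering the closed quadrant by a chain of overlapping sectors, we get
\begin{equation}\label{stokes}
Y_\theta^{-1}Y_{\theta'}\in\cU_q\qquad\mbox{for all }\theta,\theta'\mbox{ in the closed quadrant }q.
\end{equation}
In the second quadrant, $i\prec_2j$ if and only if $i>j$. In the first one, $i\prec_1j$ if and only if $b_i<b_j$, or $i\parallel j$ and $i>j$. In the lower half plane the orders are reversed: $\prec_4$ is opposite to $\prec_1$, and $\prec_3$ is opposite to $\prec_2$.

In particular, the elements of $\cU_1\cap\cU_2$ only link parallel levels. Such an element $n$ satisfies $e^{-\ii\Theta}ne^{\ii\Theta}\to I$ in a whole sector around $\pi/2$. The same holds for $\cU_3\cap\cU_4$ around $-\pi/2$.

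\subsection{The constraints}

The following proposition contains the three laws recalled in the Introduction.

\begin{prop}\label{constraints}
The matrix $S=S(E,V)$ belongs to $\cS$ and satisfies (\ref{HC}). In particular $S$ determines $\Lambda$, and
\begin{equation}\label{trace}
\sum_{i<j}|V_{ij}|^2=-\frac1\pi\sum_{k=1}^{N-1}(b_{k+1}-b_k)\log\Delta_k(S).
\end{equation}
\end{prop}

\begin{proof}
By (\ref{real}) and (\ref{stokes}),
\[S=n_1\,n_2\,e^{-\pi\Lambda},\qquad n_1=Y_0^{-1}Y_{\pi/2}\in\cU_1,\quad n_2=Y_{\pi/2}^{-1}Y_\pi\in\cU_2.\]
The matrix $n_2$ is lower unitriangular. The matrix $n_1$ is block upper triangular with respect to the bands, and its diagonal blocks are lower unitriangular. Let $m$ be its block diagonal part. Then $u=n_1m^{-1}$ belongs to $\cN$, and $S=ul$, where $l=mn_2e^{-\pi\Lambda}$ is lower triangular with diagonal $e^{-\pi\Lambda}$.

Proposition \ref{cell} gives $S\in\cS$ and the first equality in (\ref{HC}). The second one follows from $\gamma_{ij}=-\gamma_{ji}$. Finally, (\ref{trace}) follows from (\ref{HC}) and from $\sum_{k=i}^{j-1}(b_{k+1}-b_k)=b_j-b_i$.
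\end{proof}

\subsection{The inverse problem}

\begin{prop}\label{injective}
If $S(E,V)=S(E,V')$, then $V=V'$.
\end{prop}

\begin{proof}
We mark with a prime the objects attached to $V'$. By Proposition \ref{constraints}, $\Lambda=\Lambda'$, so that the two systems have the same $\Theta$. We consider the entire function
\[R(t)=\Psi'_+(t)\Psi_+(t)^{-1}=\Psi'_-(t)\Psi_-(t)^{-1}.\]
The matrices $C_\theta=(Y'_\theta)^{-1}R\,Y_\theta$ are constant, and $C_0=C_{\pm\pi}=I$ by (\ref{real}).

Each closed quadrant $q$ contains a direction $\theta_0\in\{0,\pm\pi\}$. For $\theta$ in this quadrant, (\ref{stokes}) gives
\[C_\theta=\big((Y'_\theta)^{-1}Y'_{\theta_0}\big)\,C_{\theta_0}\,\big(Y_{\theta_0}^{-1}Y_\theta\big)\in\cU_q.\]
In particular $C_{\pi/2}\in\cU_1\cap\cU_2$ and $C_{-\pi/2}\in\cU_3\cap\cU_4$. Hence, for every $\theta$,
\[R=(I+O(t^{-1}))\;e^{-\ii\Theta}C_\theta e^{\ii\Theta}\;(I+O(t^{-1}))\]
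tends to $I$ in a small sector around $\theta$. Finitely many of these sectors cover all the directions. By Liouville's theorem $R=I$. Thus $\Psi'_+=\Psi_+$, and the two equations coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The map $V\mapsto S(E,V)$ is continuous and injective from $\cV$ to $\cS$. Both spaces are homeomorphic to $\R^{2d}$, by Proposition \ref{cell}. By invariance of domain, the map is open.

The right-hand side of (\ref{trace}) is a continuous function on $\cS$. Therefore the preimage of a compact set is closed and bounded, so the map is proper and its image is closed. Since $\cS$ is connected, the map is onto.
\end{proof}

\begin{coro}\label{proba}
Suppose that the slopes are distinct, and fix $E$. A matrix is the matrix of transition probabilities of (\ref{LZ}) for some $V$ if and only if it has the form $(|T_{ij}|^2)$, where $T$ is unitary and $\Delta_k(T)\neq0$ for all $k$.
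\end{coro}

\begin{proof}
Multiplying the columns of $T$ by phases, we can make all the $\Delta_k(T)$ positive.
\end{proof}

Such matrices $T$ are dense in $U(N)$. Hence, for distinct slopes, a closed condition satisfied by the transition probabilities of all the models is already a consequence of unitarity.

\section{Separated crossings}

\subsection{The product of the two-level matrices}

For $i<j$ with $i\nparallel j$, and $z\in\C$, we consider the two-level model with slopes $b_i,b_j$, with $E=0$ and coupling $z$. Let $\sigma_{ij}(z)\in U(N)$ be its scattering matrix, placed in the rows and columns $i,j$ and completed by the identity. By (\ref{HC}), its two diagonal entries are equal to $\sqrt{p_{ij}}$ and its two other entries have modulus $\sqrt{q_{ij}}$, where
\[p_{ij}=e^{-2\pi|z|^2/(b_j-b_i)},\qquad q_{ij}=1-p_{ij}.\]
Conjugation by a diagonal unitary matrix $e^{\ii c}$ changes $\sigma_{ij}(z)$ into $\sigma_{ij}(e^{\ii(c_i-c_j)}z)$.

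\begin{defi}
An element $E$ of $\cE$ is generic if the $d$ crossing times are distinct and the $d$ numbers
\[\varphi_{ij}=\frac{(e_i-e_j)^2}{2(b_i-b_j)}\qquad(i<j,\ i\nparallel j)\]
are linearly independent over $\Q$. For such an $E$ and for $Z\in\cV$, we denote by $\Pi_E(Z)$ the product of the matrices $\sigma_{ij}(Z_{ij})$ in the order of the crossing times, the latest one on the left.
\end{defi}

The linear forms $t_{ij}$ on $\cE$ are distinct, and the quadratic forms $(e_i-e_j)^2$ are linearly independent. Hence almost every $E$ is generic. The map $\Pi_E$ is continuous and depends only on the order of the crossing times.

\begin{prop}\label{factor}
Let $E$ be generic. As $\lambda\to+\infty$ we have, uniformly for bounded $V$,
\[S(\lambda E,V)=\Pi_E(V^\lambda)+o(1),\qquad V^\lambda_{ij}=V_{ij}\exp\ii\big(-\lambda^2\varphi_{ij}+a_{ij}\log\lambda+a'_{ij}\big)\quad(i<j),\]
where the real numbers $a_{ij}$ and $a'_{ij}$ depend only on $E$ and on the moduli of the couplings.
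\end{prop}

\begin{proof}
The crossing times of $\lambda E$ are the $\lambda t_{ij}$. We fix a large $L$ and we consider the windows $t=\lambda t_{ij}+s$, $|s|\leq L$. They are disjoint for large $\lambda$. By Lemma \ref{adiabatic}, each component of the complement of the windows contributes to $S$ a factor $I+O(1/L)$, uniformly in $\lambda\geq1$.

We now work in the window of the pair $(i,j)$. Let $\Phi^0(t)=\frac12Bt^2+\lambda Et$. The propagator $e^{\ii\Phi^0(t)}U(t,t')e^{-\ii\Phi^0(t')}$ is generated by the Hamiltonian with entries $V_{kl}\,e^{\ii(\Phi^0_k-\Phi^0_l)}$. For a non-parallel pair $\{k,l\}\neq\{i,j\}$, the derivative of the phase is $(b_k-b_l)(t-\lambda t_{kl})$. It is monotonic, and its modulus is at least a constant times $\lambda$. Hence this entry has a primitive which is $O(1/\lambda)$ in the window. By Lemma \ref{averaging}, we can erase all these entries at the cost of an error $O_L(1/\lambda)$. The remaining entry is
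\[V_{ij}\,e^{-\ii\lambda^2\varphi_{ij}}\,e^{\ii(b_i-b_j)s^2/2}.\]
This is the two-level model with coupling $V_{ij}e^{-\ii\lambda^2\varphi_{ij}}$, written in the same way.

It remains to restore the logarithmic terms $\Phi-\Phi^0$. The terms $\gamma_{ij}\log|s|$ and $\gamma_{ji}\log|s|$ are those of the two-level model. Up to $O(L/\lambda)$, the other ones form a constant diagonal matrix $c$, with
\[c_k=\sum_l\gamma_{kl}\big(\log\lambda+\log|t_{ij}-t_{kl}|\big),\]
the sum being taken over the $l\nparallel k$ such that $\{k,l\}\neq\{i,j\}$. We define $a_{ij}$ and $a'_{ij}$ by $c_i-c_j=a_{ij}\log\lambda+a'_{ij}$. Applying Lemma \ref{adiabatic} to the two-level model, we obtain
\[\widetilde U(\lambda t_{ij}+L,\lambda t_{ij}-L)=\sigma_{ij}(V^\lambda_{ij})+O(1/L)+O_L(1/\lambda).\]
We multiply all the factors, and we let $\lambda$ and then $L$ tend to infinity.
\end{proof}

\subsection{Real couplings}

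\begin{prop}\label{limit}
Let $E$ be generic.
\begin{enumerate}
\item If $V,Z\in\cV$ satisfy $|V_{ij}|=|Z_{ij}|$ for all $i,j$, then there is a sequence $\lambda_n\to+\infty$ such that $S(\lambda_nE,V)\to\Pi_E(Z)$.
\item The map $\Pi_E$ sends $\cV$ onto $\cS$, and the minors $\Delta_k(\Pi_E(Z))$ are given by (\ref{HC}) applied to $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
1- By Kronecker's theorem, for any $\varepsilon>0$ there exists $T$ such that the vector $(x\varphi_{ij})$ describes an $\varepsilon$-dense subset of $(\R/2\pi\mathbb Z)^d$ when $x$ describes any interval of length $T$. We take $x=\lambda^2$. The variation of $\log\lambda$ on such an interval tends to $0$ when the interval goes to infinity. Hence $V^{\lambda_n}\to Z$ along some sequence $\lambda_n\to+\infty$, and we apply Proposition \ref{factor}.

2- The minors $\Delta_k(S(\lambda_nE,Z))$ are positive and do not depend on $n$. By the first point, $\Pi_E(Z)$ belongs to $\cS$ and has the same minors.

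Conversely, let $S\in\cS$. By Theorem \ref{A}, for each $\lambda$ there exists $V_\lambda$ such that $S(\lambda E,V_\lambda)=S$. By (\ref{trace}), the norm of $V_\lambda$ does not depend on $\lambda$. Let $Z$ be a limit point of $(V_\lambda)^\lambda$ as $\lambda\to+\infty$. Since Proposition \ref{factor} is uniform in $V$, we have $\Pi_E(Z)=S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $E$ be generic. We write $S=\Pi_E(Z)$, and we apply the first point of Proposition \ref{limit} to the matrix $V$ with entries $|Z_{ij}|$.
\end{proof}

\section{The exact laws}

\subsection{Reduction to the moduli of the couplings}

Let $\mathcal G$ be the graph whose vertices are the levels and whose edges are the non-parallel pairs. The moduli of the couplings are encoded by the antisymmetric array $\gamma=(\gamma_{ij})$, which we regard as a real 1-chain of $\mathcal G$. It ranges over the closure of the open orthant
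\[\cO=\{\gamma:\ \gamma_{ij}<0\mbox{ for all }i<j,\ i\nparallel j\}.\]
Up to sign, $\gamma\mapsto\Lambda$ is the boundary map. Its kernel is the cycle space $\cZ$ of $\mathcal G$.

\begin{lemma}\label{cycles}
The space $\cZ$ is spanned by the triangles of $\mathcal G$ and by the squares whose two diagonals are pairs of parallel levels.
\end{lemma}

\begin{proof}
The cycle space of a graph is spanned by its chordless cycles. In a chordless cycle $(i_1,i_2,\dots)$ of length at least five, we would have $i_1\parallel i_3$ and $i_1\parallel i_4$. This gives $i_3\parallel i_4$, which is impossible for an edge.
\end{proof}

Let $F$ be a continuous function on $\cS$ such that $F(S(E,V))$ does not depend on $E$ when $V$ has non-negative entries. This value is a continuous function $f(\gamma)$ on $\overline\cO$. By Proposition \ref{limit}, we have
\begin{equation}\label{FPi}
F(\Pi_E(Z))=f(\gamma(Z))\qquad\mbox{for every generic }E\mbox{ and every }Z\in\cV.
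\end{equation}
Suppose moreover that $F(S(E,V))$ does not depend on $E$ for any $V\in\cV$. Then the first point of Proposition \ref{limit}, with $Z=V$, gives
\begin{equation}\label{FS}
F(S(E,V))=f(\gamma(V))\qquad\mbox{for every }E\in\cE\mbox{ and every }V\in\cV.
\end{equation}

\begin{lemma}\label{reduction}
Suppose that $f$ is locally constant on $\cO\cap(\gamma+\cZ)$ for every $\gamma\in\cO$. Then $F$ is a function of $\Delta_1,\dots,\Delta_{N-1}$.
\end{lemma}

\begin{proof}
The sets $\cO\cap(\gamma+\cZ)$ are convex, so $f$ is constant on each of them. Let $\gamma,\gamma'\in\overline\cO$ with $\gamma-\gamma'\in\cZ$, and let $\gamma_0\in\cO$. We have $f(\gamma+\varepsilon\gamma_0)=f(\gamma'+\varepsilon\gamma_0)$ for all $\varepsilon>0$, and therefore $f(\gamma)=f(\gamma')$. Thus $f$ depends only on $\Lambda$. We conclude by (\ref{FPi}) and the second point of Proposition \ref{limit}.
\end{proof}

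\subsection{The isomonodromic deformation}

Let $X=\diag(x_i)$ be a real matrix with distinct eigenvalues. We set
\[\tau_{ij}=\frac{x_i-x_j}{b_i-b_j}\quad(i\nparallel j),\qquad \omega_{ij}=\frac{x_i-x_j}{e_i-e_j}\quad(i\parallel j,\ i\neq j).\]
We define a Hermitian matrix $W=W(E,V)$ with zero diagonal by
\[W_{ij}=\tau_{ij}V_{ij}\quad(i\nparallel j),\qquad W_{ij}=\omega_{ij}\sum_{k\nparallel i}\frac{V_{ik}V_{kj}}{b_i-b_k}\quad(i\parallel j,\ i\neq j).\]
We have $[B,W]=[X,V]$. Furthermore, for $i\parallel j$,
\[[V,W]_{ij}=\sum_{k\nparallel i}V_{ik}V_{kj}(\tau_{kj}-\tau_{ik})=(x_i-x_j)\sum_{k\nparallel i}\frac{V_{ik}V_{kj}}{b_k-b_i}=-[E,W]_{ij}.\]
Hence $\ii[E+V,W]$ belongs to $\cV$, and
\begin{equation}\label{flow}
\frac{dE}{ds}=X,\qquad\frac{dV}{ds}=\ii\,[E+V,W]
\end{equation}
is an analytic vector field on $\cE\times\cV$.

\begin{prop}\label{iso}
The matrices $\Lambda$ and $S(E,V)$ are constant along the solutions of (\ref{flow}).
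\end{prop}

\begin{proof}
Let $M(t,s)=Xt+W$. The relations above give $\partial_sH-\partial_tM=\ii[H,M]$. This is the compatibility condition of the equations $\ii\partial_t\psi=H\psi$ and $\ii\partial_s\psi=M\psi$. Let $G(t,s)$ be the solution of $\ii\partial_sG=MG$ such that $G(t,0)=I$. The propagators in $t$, at the values $s$ and $0$ of the parameter, are related by
\[U_s(t,-t)=G(t,s)\,U_0(t,-t)\,G(-t,s)^{-1}.\]
The matrix $e^{\ii stX}G(t,s)$ is the propagator in $s$ of the Hamiltonian $e^{\ii stX}We^{-\ii stX}$. Since $W$ has zero diagonal and the $x_i$ are distinct, this Hamiltonian has a primitive in $s$ which is $O(1/|t|)$. By Lemma \ref{averaging}, $e^{\ii stX}G(t,s)\to I$ as $t\to\pm\infty$.

Then (\ref{defS}) gives
\[S_s=\lim_{t\to+\infty}D_t\,S_0\,D_t^{-1},\qquad D_t=t^{\ii(\Lambda(s)-\Lambda(0))}.\]
Principal minors are invariant under diagonal conjugation, so $\Delta_k(S_s)=\Delta_k(S_0)$ for all $k$. By (\ref{HC}), $\Lambda(s)=\Lambda(0)$. Hence $D_t=I$ and $S_s=S_0$.
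\end{proof}

We fix $E\in\cE$, and we denote by $v(V)$ the derivative of $\gamma$ along (\ref{flow}) at the point $(E,V)$. By Proposition \ref{iso}, $v(V)\in\cZ$.

\begin{prop}\label{span}
For a suitable choice of $X$ the following holds. For every $\gamma\in\cO$, the vectors $v(V)$, where $V$ ranges over the torus $\{\gamma(V)=\gamma\}$, span $\cZ$.
\end{prop}

\begin{proof}
Let $i\nparallel j$. The term $[E,W]$ only rotates the phase of $V_{ij}$, so that
\[(b_i-b_j)\,v_{ij}=-2\,\mathrm{Im}\big(V_{ji}[V,W]_{ij}\big).\]
From the definition of $W$ we get
\begin{equation}\label{VW}
\begin{aligned}
V_{ji}[V,W]_{ij}={}&\sum_{k\nparallel i,\,k\nparallel j}(\tau_{kj}-\tau_{ik})\,V_{ji}V_{ik}V_{kj}
+\sum_{k\parallel j,\,k\neq j}\ \sum_{m\nparallel j}\frac{\omega_{kj}}{b_j-b_m}\,V_{ji}V_{ik}V_{km}V_{mj}\\
&-\sum_{m\parallel i,\,m\neq i}\ \sum_{k\nparallel i}\frac{\omega_{im}}{b_i-b_k}\,V_{ji}V_{ik}V_{km}V_{mj}.
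\end{aligned}
\end{equation}
The terms with $m=i$ in the second sum and with $k=j$ in the third one are real. Each other term is a real constant times the product $V_c$ of the couplings along a cycle $c$ of length three or four which contains the edge $\{i,j\}$. Choosing one orientation for each cycle, we obtain
\[v(V)=\sum_c\mathrm{Im}(V_c)\,z_c,\]
where $z_c$ is a real chain which is supported on $c$ and does not depend on $V$.

On the torus $\{\gamma(V)=\gamma\}$, the $V_c$ are non-zero multiples of non-trivial characters. Two different cycles give characters which are neither equal nor inverse. Hence the functions $\mathrm{Im}(V_c)$ are linearly independent, and each $z_c$ belongs to the span of the vectors $v(V)$. In particular $z_c\in\cZ$, so that $z_c$ is a multiple of $c$.

For a triangle $(j,i,k)$, the coefficient of $V_c$ in (\ref{VW}) is $\tau_{kj}-\tau_{ik}$. For a square $(j,i,k,m)$ with $k\parallel j$ and $m\parallel i$, it is $(\omega_{kj}+\omega_{im})/(b_j-b_i)$. These are finitely many non-zero linear forms in $X$. We choose $X$ with distinct eigenvalues outside their kernels, and we conclude by Lemma \ref{cycles}.
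\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm} for complex couplings]
We check the hypothesis of Lemma \ref{reduction}. Let $\gamma\in\cO$ and $r=\dim\cZ$. By Proposition \ref{span}, there are $r$ choices of the phases of the couplings for which the vectors $v(V)$ form a basis of $\cZ$.

For $1\leq a\leq r$, for $\gamma'$ close to $\gamma$ and for small $s$, we define $h_a^s(\gamma')$ as follows. We start from $(E,V)$, where $V$ has the moduli prescribed by $\gamma'$ and the $a$-th choice of phases. We follow (\ref{flow}) during the time $s$, and we take the chain $\gamma$ of the resulting couplings. The map $(s,\gamma')\mapsto h_a^s(\gamma')$ is smooth, and $h_a^0$ is the identity. By Proposition \ref{iso} and (\ref{FS}), the maps $h_a^s$ preserve $\Lambda$ and $f$.

The map
\[(s_1,\dots,s_r)\mapsto h_1^{s_1}\circ\dots\circ h_r^{s_r}(\gamma)\in\gamma+\cZ\]
has an invertible differential at the origin. Its image contains a neighborhood of $\gamma$ in $\gamma+\cZ$, and $f$ is constant on this image.
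\end{proof}

\subsection{The case of real couplings}

The flow (\ref{flow}) does not preserve the reality of $V$. For distinct slopes, we can replace it by a change in the order of the crossings.

\begin{proof}[End of the proof of Theorem \ref{Cthm}]
We suppose that the slopes are distinct, and we only use (\ref{FPi}). Here $\cZ$ is spanned by the triangles. By Lemma \ref{reduction}, it suffices to prove that $f$ is locally constant along each line $\cO\cap(\gamma+\R c)$, where $c$ is a triangle $i<j<k$.

The time $t_{ik}$ is a convex combination of $t_{ij}$ and $t_{jk}$. We choose a point of the hyperplane $t_{ij}=t_{jk}$ of $\cE$ at which there is no other coincidence of crossing times than $t_{ij}=t_{ik}=t_{jk}$. We then choose generic elements $E$ and $E'$ close to this point, one on each side of the hyperplane. The products $\Pi_E$ and $\Pi_{E'}$ differ only by the reversal of three consecutive factors.

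We apply the second point of Proposition \ref{limit} to the three-level model $\{i,j,k\}$, with its two possible orders. For every $Z$, it gives $Z'$ such that
\begin{equation}\label{braid}
\sigma_{jk}(Z_{jk})\,\sigma_{ik}(Z_{ik})\,\sigma_{ij}(Z_{ij})=\sigma_{ij}(Z'_{ij})\,\sigma_{ik}(Z'_{ik})\,\sigma_{jk}(Z'_{jk}),
\end{equation}
where we keep the other couplings unchanged. The two sides have the same minors, so that $\gamma(Z')\in\gamma(Z)+\R c$. By (\ref{FPi}), $f(\gamma(Z'))=f(\gamma(Z))$.

Let $\gamma(Z)=\gamma\in\cO$. We compare the entries $(k,i)$ of the two sides of (\ref{braid}). On the right, this entry has modulus $\sqrt{q'_{ik}}$. On the left, it is a sum of two terms of moduli
\[\alpha=\sqrt{q_{jk}\,q_{ij}}>0,\qquad\beta=\sqrt{p_{jk}\,q_{ik}\,p_{ij}}>0,\]
whose relative phase turns with the phase of $Z_{ik}$. Therefore, when this phase varies, $\sqrt{q'_{ik}}$ takes all the values of the interval $[\,|\alpha-\beta|,\alpha+\beta\,]$.

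This interval has a non-empty interior and depends continuously on $\gamma$. Moreover $q'_{ik}$ determines the point $\gamma(Z')$ on the line $\gamma+\R c$. Hence $\gamma$ and any close enough point of this line can be sent to a same point $\gamma(Z')$, and $f$ takes the same value at both.
\end{proof}

\begin{rema}
The scattering matrix of a system of several non-interacting fermions or bosons is a polynomial function of $S$. Therefore Theorem \ref{Cthm} applies to any formula independent of $E$ obtained from such systems, however many times the construction is iterated. None of them is independent of (\ref{HC}) on $\cS$. This answers the question of \cite{SLC}.
\end{rema}

\section{Conclusion and open questions}

\textbf{Conclusion.} The scattering matrices of the multistate Landau-Zener model with given levels are exactly the elements of the cell $\cS$, and each of them comes from a unique system of couplings. The relations between the entries of $S$ are unitarity, the positivity of the minors $\Delta_k$, and the vanishing of one minor for each pair of parallel levels. The formulas which do not involve the positions of the levels all follow from the $N-1$ hierarchy constraints. This last statement reflects a property of the isomonodromic flow: when the phases of the couplings are free, it moves their moduli in all the directions allowed by the conservation of the formal monodromy.
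\bigskip\\
\textbf{Open problems.} We have left aside the following questions.
\medskip\\
- We expect that Theorem \ref{Cthm} holds under the hypothesis of real couplings even when some levels are parallel. Our argument does not reach the squares of Lemma \ref{cycles} in this case.
\medskip\\
- When two levels coincide, $\Lambda$ is no longer diagonal, and the cell $\cS$ has to be modified.
\medskip\\
- If some couplings are required to vanish, new exact laws can appear, as in the solvable models of \cite{SC}. It would be interesting to classify them in terms of the graph of the non-zero couplings.

\appendix
\section*{Appendix. Two estimates}
\addcontentsline{toc}{section}{Appendix. Two estimates}
\setcounter{section}{1}
\setcounter{theorem}{0}

\begin{lemma}\label{averaging}
Let $A_0$ and $A_1$ be continuous Hermitian matrices on $[a,b]$, of norm at most $C$. Suppose that $P(t)=\int_a^tA_1$ has norm at most $\varepsilon$ on $[a,b]$. Then the propagators from $a$ to $b$ of the Hamiltonians $A_0$ and $A_0+A_1$ differ in norm by at most $\varepsilon\,(1+3C(b-a))$.
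\end{lemma}

\begin{proof}
Let $U_0(t)$ and $U_1(t)$ be the two propagators from $a$ to $t$. We have
\[U_0(b)^{-1}U_1(b)-I=-\ii\int_a^bU_0^{-1}\,\frac{dP}{dt}\,U_1\,dt.\]
We integrate by parts. The matrices $U_0^{-1}$ and $U_1$ are unitary, and their derivatives are bounded by $C$ and $2C$ respectively.
\end{proof}

\begin{proof}[Proof of Lemma \ref{adiabatic}]
Let $D=Bt+E$ and $\ell_{ij}=\ell_i-\ell_j$. All the implied constants depend only on $B,\rho,g$, and we work where $\delta\geq1$. For $i\nparallel j$ we have $1/\ell_{ij}=O(\delta^{-1})$, with a derivative which is $O(\delta^{-2})$. For distinct $i\parallel j$, $1/\ell_{ij}$ is a bounded constant.

For a matrix $A$, let $J(A)$ be the matrix with zero diagonal and with entries $-A_{ij}/\ell_{ij}$ for $i\neq j$. Thus $[D,J(A)]$ is the opposite of the off-diagonal part of $A$. We set
\[Q_1=J(V),\qquad Q_2=J(VQ_1)=Q_2^{\parallel}+Q_2^{\perp},\qquad Q_3=J(VQ_2^{\parallel}),\]
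where $Q_2^\parallel$ collects the entries of $Q_2$ indexed by parallel pairs. Then $Q_1$ and $Q_2^\parallel$ are $O(\delta^{-1})$, and $Q_2^\perp$ is $O(\delta^{-2})$. The entries of $VQ_2^\parallel$ indexed by parallel pairs vanish, including the diagonal ones. Hence $Q_3=O(\delta^{-2})$.

The diagonal part of $VQ_1$ is
\[K=\diag\Big(\sum_{k\nparallel i}\frac{|V_{ik}|^2}{\ell_{ik}}\Big)=O(\delta^{-1}),\]
and $d\Phi/dt=D+K$. With $Q=Q_1+Q_2+Q_3$ and $G=I+Q$, we obtain
\[HG-\ii\frac{dG}{dt}-G(D+K)=VQ_2^\perp+VQ_3-QK-\ii\frac{dQ}{dt}=O(\delta^{-2}).\]
For $\delta\geq L_0$ large enough, $G=I+O(\delta^{-1})$ is invertible. If $\psi$ solves (\ref{LZ}), the vector $\chi=e^{\ii\Phi}G^{-1}\psi$ solves a linear equation whose matrix is $O(\delta^{-2})$. Since there are at most $d$ crossing times, the integral of $\delta^{-2}$ on the set $\{\delta\geq L\}$ is at most $2d/L$. Gronwall's lemma gives the result.
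\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo1} P. Boalch, \textit{Stokes matrices, Poisson Lie groups and Frobenius manifolds}, Invent. Math. 146 (2001), 479--506.

\bibitem{Bo2} P. Boalch, \textit{Simply-laced isomonodromy systems}, Publ. Math. IH\'ES 116 (2012), 1--68.

\bibitem{BE} S. Brundobler, V. Elser, \textit{S-matrix for generalized Landau-Zener problem}, J. Phys. A 26 (1993), 1211--1227.

\bibitem{DS} B. E. Dobrescu, N. A. Sinitsyn, \textit{Comment on ``Exact results for survival probability in the multistate Landau-Zener model''}, J. Phys. B 39 (2006), 1253.

\bibitem{JMU} M. Jimbo, T. Miwa, K. Ueno, \textit{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I}, Physica D 2 (1981), 306--352.

\bibitem{Lu} J.-H. Lu, \textit{Coordinates on Schubert cells, Kostant's harmonic forms, and the Bruhat Poisson structure on $G/B$}, Transform. Groups 4 (1999), 355--374.

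\bibitem{Sh} A. V. Shytov, \textit{Landau-Zener transitions in a multilevel system: an exact result}, Phys. Rev. A 70 (2004), 052708.

\bibitem{Si} N. A. Sinitsyn, \textit{Counterintuitive transitions in the multistate Landau-Zener problem with linear level crossings}, J. Phys. A 37 (2004), 10691.

\bibitem{SC} N. A. Sinitsyn, V. Y. Chernyak, \textit{The quest for solvable multistate Landau-Zener models}, arXiv:1701.01870.

\bibitem{SLC} N. A. Sinitsyn, J. Lin, V. Y. Chernyak, \textit{Constraints on scattering amplitudes in multistate Landau-Zener theory}, Phys. Rev. A 95 (2017), 012140; arXiv:1609.06285.

\bibitem{SYCPS} N. A. Sinitsyn, E. A. Yuzbashyan, V. Y. Chernyak, A. Patra, C. Sun, \textit{Integrable time-dependent quantum Hamiltonians}, Phys. Rev. Lett. 120 (2018), 190402; arXiv:1711.09945.

\bibitem{VO} M. V. Volkov, V. N. Ostrovsky, \textit{No-go theorem for bands of potential curves in multistate Landau-Zener model}, J. Phys. B 38 (2005), 907.

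\bibitem{Wa} W. Wasow, \textit{Asymptotic Expansions for Ordinary Differential Equations}, Interscience, 1965.

\bibitem{Xu} X. Xu, \textit{On a factorization of Stokes matrices at a third order pole via isomonodromy deformation}, arXiv:2611.41194.

\end{thebibliography}

\end{document}
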